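\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\def\e{\varepsilon}\def\g{\gamma}\def\G{\Gamma}\def\l{\lambda}\def\L{\Lambda}
\def\b{\beta}\def\d{\delta}\def\vp{\varphi}\def\iu{\mathrm{i}}\def\CC{\mathbb{C}}
\def\dH{\dot{W}_2}\def\Op{\mathcal{H}}\def\hH{\hat{\mathcal{H}}}
\def\cA{\mathcal{A}}\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}\def\cJ{\mathcal{J}}\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}\def\cU{\mathcal{U}}\def\cV{\mathcal{V}}\def\cY{\mathcal{Y}}
\def\fD{\mathfrak{D}}\def\fE{\mathfrak{E}}\def\fZ{\mathfrak{Z}}
\def\fh{\mathfrak{h}}\def\fq{\mathfrak{q}}
\def\rA{\mathrm{A}}\def\rB{\mathrm{B}}\def\rE{\mathrm{E}}\def\rM{\mathrm{M}}
\def\rP{\mathrm{P}}\def\rQ{\mathrm{Q}}\def\rS{\mathrm{S}}\def\rU{\mathrm{U}}
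\def\rW{\mathrm{W}}\def\rX{\mathrm{X}}\def\rY{\mathrm{Y}}\def\rZ{\mathrm{Z}}
\def\ra{\mathrm{a}}\def\rb{\mathrm{b}}\def\rc{\mathrm{c}}\def\mm{\mathrm{m}}
\def\rx{\mathrm{x}}\def\ry{\mathrm{y}}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\allowdisplaybreaks

\title{Sharp domain of analyticity for resolvents of elliptic operators\\ on quantum graphs with small edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a general self-adjoint second order operator on a metric graph some of whose edges have lengths proportional to a small parameter $\e$. The coefficients and the vertex conditions depend on $\e$, and the coefficients are singularly scaled on the small edges. Borisov proved that, under a non-resonance condition, the rescaled resolvent at a non-real point $\l$ is analytic in $\e$ in an unspecified neighbourhood of zero. We determine the size of this neighbourhood, and we impose no non-resonance condition. The rescaled resolvent is jointly holomorphic in $(\e,\l)$ in an explicit domain, which covers all $\l$ outside the limiting spectrum, and the remainders of its Taylor series obey estimates uniform in $\l$. The operators fall into three types, and for each type the domain is optimal up to a constant factor, for all $\l$ simultaneously. For every operator we also find the asymptotics of the radius of convergence, including the constant, near each isolated point of the limiting spectrum and as $\RE\sqrt{-\l}\to+\infty$. In the latter regime the three types have the scales $|\l|^{-1/2}$, $|\l|^{-1}$ and $|\l|^{-3/2}$.
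\end{abstract}

\section{Introduction}

The resolvent of a quantum graph is analytic in the edge lengths as long as they stay positive \cite{BK}. The limit in which some lengths vanish is singular. For instance, small edges can be used to approximate an arbitrary vertex condition \cite{CET}. Norm resolvent convergence for Schr\"odinger operators with general fixed vertex conditions was proved by Berkolaiko, Latushkin and Sukhtaiev \cite{BLS} under a non-resonance condition. Cacciapuoti \cite{Cac} treated graphs with a small scale invariant core.

Borisov \cite{Bor} introduced a much wider class of operators, with varying and singularly scaled coefficients and with vertex conditions depending on the small parameter $\e$. His main result, \cite[Thm.~2.1]{Bor}, says that after a rescaling of the small edges the resolvent at a non-real point $\l$ is analytic for $\e<\e_0(\l)$. It requires Condition~(A): an auxiliary operator on a graph with leads has no eigenvalue at the threshold of its essential spectrum. The Taylor coefficients and the eigenvalues of this model were studied in \cite{BG} and \cite{Bor2}.

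Without Condition~(A), analyticity was established by Berkolaiko, Borisov and King \cite{BBK} for the Laplacian on a graph with two edges; see also \cite{Bor3} for a model with small loops. The work \cite{BBK} revealed eigenvalues tending to $-\infty$ at the rates $\e^{-1}$ and $\e^{-2/3}$. Berkolaiko, Borisov, King and Royer \cite{BBKR} have recently shown that no other rates occur for the Laplacian with fixed vertex conditions on a small core with infinite leads. Graphs in which all edges shrink were analysed in \cite{BCdV}.

The analyticity results just mentioned concern a fixed $\l$. They do not say for which $\e$ the Taylor series converges, nor how its remainders depend on $\l$. This information is needed whenever the series is used at high energies or near the spectrum.

In this paper we answer these questions for the whole class of \cite{Bor}, without Condition~(A). The limit consists of an operator on the fixed part of the graph and a finite-dimensional operator describing the states that stay on the small edges. We give an explicit function $r(\l)$, positive outside the spectra of these operators, such that the series converges for $|\e|<c\,r(\l)$, and we estimate all its remainders uniformly in $\l$. The function $r$ has one of three forms, according to how a finite-dimensional Hermitian form degenerates, and none of the three can be improved. For each individual operator we compute the asymptotics of the radius of convergence at infinity and near the isolated limiting eigenvalues. We also show that the corresponding perturbed eigenvalues are analytic in $\e^{1/2}$, but in general not in $\e$.

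The paper is organized as follows. Section~2 contains the setting and the results, and Section~3 compares them with earlier work. In Section~4 we justify the definitions of the limiting operators. Section~5 deals with an auxiliary problem on the small graph. We prove the main theorem in Section~6 and the results on the radius of convergence in Section~7.

\section{Problem and main results}

\subsection{Problem}

Let $\G$ and $\g$ be finite metric graphs, each with at least one edge. The edges of $\G$ are bounded intervals or half-lines, and those of $\g$ are bounded. We denote by $N$ and $n$ the numbers of finite ends of edges in $\G$ and $\g$. Multiplying all lengths in $\g$ by $\e>0$, we get a graph $\g_\e$, and gluing it to $\G$, we get a graph $\G_\e$. The way of gluing matters only through the vertex conditions. A function on $\G_\e$ is written as $\cS_\e(u,w)$, which means that it equals $u(x)$ on $\G$ and $w(x/\e)$ on $\g_\e$. By $\dH^j$ we denote the direct sum of the spaces $W_2^j$ over the edges. Scalar products are linear in the first argument, and norms of functions and operators refer to $L_2$ unless stated otherwise.

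For $\Xi\in\{\G,\g\}$ let
\begin{equation*}
\hH_\Xi(\e)u:=-(p_\Xi u')'+\iu\big((q_\Xi u)'+q_\Xi u'\big)+V_\Xi u.
\end{equation*}
The functions $p_\Xi(\cdot,\e)$ and $q_\Xi(\cdot,\e)$ belong to $W_\infty^1$ on each edge, and $V_\Xi(\cdot,\e)\in L_2(\Xi)$. They are holomorphic near $\e=0$ in the norms of these spaces, they are real for real $\e$, and $\inf p_\Xi(\cdot,0)>0$. We denote by $\cU u$ the vector of the values of $u$ at all ends of edges. The vector $\cV_\e u$ consists of the values of $\pm(p_\Xi u'-\iu q_\Xi u)$, with plus at the initial point of an edge and minus at the terminal point.

The operator $\Op_\e$ in $L_2(\G_\e)$ acts as
\begin{equation*}
\Op_\e\cS_\e(u,w)=\cS_\e\big(\hH_\G(\e)u,\ \e^{-2}\hH_\g(\e)w\big).
\end{equation*}
Thus its coefficients on the small edges are $p_\g$, $\e^{-1}q_\g$ and $\e^{-2}V_\g$. Its domain is given by $u\in\dH^2(\G)$, $w\in\dH^2(\g)$ and
\begin{equation}\label{vc}
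\rA(\e)\begin{pmatrix}\cU u\\ \cU w\end{pmatrix}+\rB(\e)\begin{pmatrix}\cV_\e u\\ \e^{-1}\cV_\e w\end{pmatrix}=0.
\end{equation}
Here $\rA$ and $\rB$ are square matrices of size $N+n$, meromorphic at $\e=0$. We assume that for small $\e>0$ we have $\rank(\rA\ \rB)=N+n$ and the matrix $\rA\rB^*$ is self-adjoint. These two conditions are equivalent to the self-adjointness of $\Op_\e$, see \cite[Lemma~4.1]{Bor}, \cite[Sect.~1.4]{BKbook}. We make no other assumptions. The operators of \cite{Bor} correspond to block diagonal $\rA$ and $\rB$, with one block per vertex.

\subsection{Notation and limiting operators}\label{ss:not}

The matrix $\rU(\e):=-(\e\rA-\iu\rB)^{-1}(\e\rA+\iu\rB)$ is meromorphic, and it is unitary for small $\e>0$. Hence it has no pole at zero and is unitary for all small real $\e$. We fix $\e_0>0$ such that $\rU$, all the coefficients and $1/p_\Xi$ are holomorphic for $|\e|<\e_0$. For a triple $z=(\ra,\b,w)\in\CC^N\oplus\CC^N\oplus\dH^2(\g)$ we let
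\begin{equation*}
\rX:=\begin{pmatrix}\ra\\ \cU w\end{pmatrix},\qquad \rY:=\begin{pmatrix}\b\\ \cV_\e w\end{pmatrix},\qquad \rZ^\pm:=\rX\pm\iu\rY,\qquad \cC(\e)z:=\rZ^+-\rU(\e)\rZ^-,
\end{equation*}
and we denote by $\fD(\e)$ the kernel of $\cC(\e)$. Condition (\ref{vc}) is equivalent to $(\cU u,\e\cV_\e u,w)\in\fD(\e)$. A function $z(\e)\in\fD(\e)$ holomorphic near zero will be called a \emph{curve}.

Let $\fZ$ be the finite-dimensional space of the pairs $\psi=(\ra_\psi,w_\psi)$ such that
\begin{equation*}
\hH_\g(0)w_\psi=0,\qquad (\ra_\psi,0,w_\psi)\in\fD(0).
\end{equation*}
We identify $\psi$ with the latter triple. The space $\fE:=\{\psi\in\fZ:\ \ra_\psi=0\}$ is regarded as a subspace of $L_2(\g)$. On $\fZ$ we define the Hermitian form
\begin{equation}\label{q}
\fq(\psi,\vp):=\frac{d\fh_\g}{d\e}(0)[w_\psi,w_\vp]+\frac{1}{2\iu}\Big(\frac{d\rU}{d\e}(0)\rZ^-_\psi,\rZ^+_\vp\Big),
\end{equation}
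where the vectors $\rZ^\pm$ are taken at $\e=0$ and
\begin{equation*}
\fh_\Xi(\e)[u,v]:=\int_\Xi\big(p_\Xi u'\overline{v'}+\iu q_\Xi(u'\overline{v}-u\overline{v'})+V_\Xi u\overline{v}\big)\,dx.
\end{equation*}
We introduce the subspaces
\begin{equation*}
\fZ_1:=\{\psi\in\fZ:\ \fq(\psi,\fE)=0\},\qquad \fE_1:=\fE\cap\fZ_1,\qquad \fE_2:=\{\psi\in\fE:\ \fq(\psi,\fZ)=0\}.
\end{equation*}
Since $\fE_2\subseteq\fE_1\subseteq\fE$, each family $\Op_\e$ is of exactly one of the following types:
\begin{equation*}
\text{type I: }\ \fE_2=\fE,\qquad\quad \text{type II: }\ \fE_2=\fE_1\ne\fE,\qquad\quad \text{type III: }\ \fE_2\ne\fE_1.
\end{equation*}
Condition~(A) of \cite{Bor} reads $\fE=\{0\}$, which is a particular case of type~I.

The next definitions are justified in Section~\ref{s:sa}. Let $\rP$ be the orthogonal projector in $\CC^N$ onto $\{\ra_\psi:\psi\in\fZ_1\}$, and let $\rP_\bot:=1-\rP$. We define a matrix $\rQ=\rP\rQ\rP$ by $(\rQ\ra_\psi,\ra_\vp)=\fq(\psi,\vp)$ for $\psi,\vp\in\fZ_1$. The first limiting operator, $\Op_0$, acts in $L_2(\G)$ as $\hH_\G(0)$ on the functions $u\in\dH^2(\G)$ obeying
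\begin{equation}\label{vc0}
\rP_\bot\cU u=0,\qquad \rP\cV_0u=\rQ\,\cU u.
\end{equation}
The second limiting operator, $\cK$, acts in $\fE_2$. Let $\Pi$ be the orthogonal projector in $L_2(\g)$ onto $\fE_2$, and let $\Pi_\bot:=1-\Pi$. For each $\psi\in\fE_2$ there is a curve such that
\begin{equation}\label{K}
z(0)=\psi,\qquad \b(\e)=O(\e^2),\qquad \hH_\g(\e)w(\e)=\e^2g_2+O(\e^3),
\end{equation}
and we let $\cK\psi:=\Pi g_2$. Both $\Op_0$ and $\cK$ are self-adjoint.

We denote
\begin{gather*}
\Sigma:=\sigma(\Op_0)\cup\sigma(\cK),\qquad \L:=1+|\l|,\qquad d_\G:=\dist(\l,\sigma(\Op_0)),
\\
\d_\G:=\min\{1,\L^{-1/2}d_\G\},\qquad \d_\g:=\min\{1,\dist(\l,\sigma(\cK))\},
\end{gather*}
where $\d_\g:=1$ if $\fE_2=\{0\}$. The domain of analyticity is described by the function
\begin{equation}\label{r}
r(\l):=\begin{cases}
\d_\G\d_\g\L^{-1/2} & \text{for type I},\\
\min\{\d_\G\d_\g\L^{-1/2},\L^{-1}\} & \text{for type II},\\
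\d_\G\d_\g\L^{-3/2} & \text{for type III}.
\end{cases}
\end{equation}

\subsection{Parts of the resolvent and main results}

The equation $(\Op_\e-\l)\cS_\e(u,w)=\cS_\e(f,g)$ is the problem
\begin{equation}\label{P}
(\hH_\G(\e)-\l)u=f,\qquad (\hH_\g(\e)-\e^2\l)w=\e^2g,\qquad (\cU u,\e\cV_\e u,w)\in\fD(\e),
\end{equation}
which makes sense for complex $\e\ne0$. We write its solution as
\begin{equation*}
\begin{pmatrix}u\\ w\end{pmatrix}=\cR(\e,\l)\begin{pmatrix}f\\ g\end{pmatrix},\qquad
\cR=\begin{pmatrix}\cR_{\G\G}&\cR_{\G\g}\\ \cR_{\g\G}&\cR_{\g\g}\end{pmatrix}.
\end{equation*}
For $\e>0$ we have $(\Op_\e-\l)^{-1}=\cS_\e\cR(\e,\l)\cS_\e^{-1}$, and the rows of $\cR$ are the operators $\cR_\G$, $\cR_\g$ of \cite{Bor}. Throughout the paper, $c$ and $C$ denote positive constants independent of $\e$ and $\l$.

\begin{theorem}\label{th1}
For every family $\Op_\e$ there exist $c$ and $C$ with the following properties. Problem (\ref{P}) is uniquely solvable for $\l\in\CC\setminus\Sigma$ and $0<|\e|<c\,r(\l)$. The operator
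$\cR(\e,\l):L_2(\G)\oplus L_2(\g)\to\dH^2(\G)\oplus\dH^2(\g)$
extends to a holomorphic function on
\begin{equation*}
\big\{(\e,\l)\in\CC^2:\ \l\notin\Sigma,\ |\e|<c\,r(\l)\big\},
\end{equation*}
and on this set
\begin{equation}\label{est}
\|\cR_{\G\G}\|\leqslant\frac{C}{d_\G},\qquad \|\cR_{\g\g}\|\leqslant\frac{C}{\L\d_\g},\qquad
\|\cR_{\g\G}\|+\|\e^{-1}\cR_{\G\g}\|\leqslant\frac{C}{(r(\l)\,d_\G\,\L\d_\g)^{1/2}}.
\end{equation}
At $\e=0$ we have
\begin{equation}\label{lead}
\cR_{\G\G}=(\Op_0-\l)^{-1},\qquad \cR_{\g\g}=(\cK-\l)^{-1}\Pi,\qquad \cR_{\G\g}=0,\qquad \cR_{\g\G}f=w_\psi,
\end{equation}
where $\psi\in\fZ$ obeys $\ra_\psi=\cU u_0$ and $\fq(\psi,\vp)=(\cV_0u_0,\ra_\vp)$ for all $\vp\in\fZ$, with $u_0:=(\Op_0-\l)^{-1}f$.

Let $\cR^{(j)}(\l)$ be the Taylor coefficients of $\cR$ in $\e$. For all $l\geqslant0$, $\l\notin\Sigma$ and $0<\e\leqslant c\,r(\l)/2$,
\begin{equation}\label{rem}
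\Big\|(\Op_\e-\l)^{-1}-\sum_{j=0}^{l}\e^j\cS_\e\cR^{(j)}(\l)\cS_\e^{-1}\Big\|_{L_2(\G_\e)\to L_2(\G_\e)}
\leqslant\frac{C}{\dist(\l,\Sigma)}\Big(\frac{\e}{c\,r(\l)}\Big)^{l+\frac12}.
\end{equation}
\end{theorem}

The conditions after (\ref{lead}) determine $\psi$ up to an element of $\fE_2$. This element is found in Remark~\ref{rm}.

For $\l\notin\Sigma$ let $\rho(\l)$ be the radius of convergence of $\sum_j\e^j\cR^{(j)}(\l)$ as a series of operators from $L_2$ into $\dH^2$. Theorem~\ref{th1} gives $\rho(\l)\geqslant c\,r(\l)$, and this bound is optimal.

\begin{theorem}\label{th2}
For each of the three types there is a family of this type such that
\begin{equation*}
c\,r(\l)\leqslant\min\{1,\rho(\l)\}\leqslant C\,r(\l)\qquad\text{for all}\quad\l\in\CC\setminus\Sigma.
\end{equation*}
For these families $\sigma(\Op_0)=\{1,4,9,\ldots\}$ and $\sigma(\cK)=\{1\}$.
\end{theorem}

To describe $\rho$ for an arbitrary family, we need some more notation. Let $\rS$ be the diagonal matrix formed by the values of $p_\G^{1/2}(\cdot,0)$ at the ends of edges, and let $\rS_\bot$ be the inverse of $\rP_\bot\rS^{-1}\rP_\bot$ on $\rP_\bot\CC^N$. By $\tau_*\in(0,+\infty]$ we denote the infimum of $|\tau|$ over all complex $\tau\ne0$ for which the problem
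\begin{equation}\label{res}
(\hH_\g(0)+\tau^2)w=0,\qquad (\ra,-\tau\rS\ra,w)\in\fD(0)
\end{equation}
has a solution $(\ra,w)\ne0$. Let $\Theta$ be the invertible self-adjoint operator generated by $\fq$ in $\fE\ominus\fE_1$. Finally, we define $\cJ:\CC^N\to\fE_1\ominus\fE_2$ by
\begin{equation}\label{J}
\fq(\cJ\rc,\vp)=(\rP_\bot\rc,\ra_\vp)\qquad\text{for all}\quad\vp\in\fZ.
\end{equation}
This operator is onto, so $\cJ\ne0$ exactly for type~III.

\begin{theorem}\label{th3}
Let $\l=-k^2$ and $\RE k\to+\infty$. For every family $\Op_\e$,
\begin{align*}
|\l|^{1/2}\rho(\l)&\to\tau_* &&\text{for type I},\\
|\l|\,\rho(\l)&\to\|\Theta^{-1}\|^{-1} &&\text{for type II},\\
|\l|^{3/2}\rho(\l)&\to\|\cJ\rS_\bot\cJ^*\|^{-1} &&\text{for type III}.
\end{align*}
Moreover, for every family $\|\cR^{(2)}_{\g\g}(\l)\|\geqslant c$ for all $\l\notin\Sigma$.
\end{theorem}

The last inequality complements the case $\tau_*=+\infty$. By the Cauchy estimate, it shows that the bound $\|\cR_{\g\g}\|\leqslant C\L^{-1}$ can hold only in discs of radius $O(\L^{-1/2})$.

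\begin{theorem}\label{th4}
Let $\l_0$ be an isolated point of $\Sigma$, of multiplicity $l$ as an eigenvalue of $\Op_0\oplus\cK$. For small $\e>0$ the spectrum of $\Op_\e$ near $\l_0$ consists of eigenvalues $\l_1(\e^{1/2}),\ldots,\l_l(\e^{1/2})$, where the functions $\l_j(t)$ are holomorphic at zero and $\l_j(0)=\l_0$. If $\l_0\notin\sigma(\Op_0)\cap\sigma(\cK)$, these eigenvalues are holomorphic in $\e$.

If all $\l_j$ are constant, then $\rho(\l)\geqslant c$ near $\l_0$. Otherwise let $\nu\geqslant1$ be such that $\l_j(t)=\l_0+c_jt^\nu+O(t^{\nu+1})$ with $c_*:=\max_j|c_j|>0$. Then
\begin{equation*}
\rho(\l)=\big(|\l-\l_0|/c_*\big)^{2/\nu}(1+o(1)),\qquad\l\to\l_0.
\end{equation*}
\end{theorem}

For the families of Theorem~\ref{th2} the radius $\rho(\l)$ is of order $|\l-1|^2$ near $\l_0=1$. Hence $\nu=1$ there, and the square root in Theorem~\ref{th4} cannot be removed.

\section{Discussion of main results}

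Replace each end of an edge in $\G$ by a lead carrying the corresponding entry of $-\rS^2d^2/d\xi^2$, and couple these leads to $\g$ by the conditions $\fD(0)$. Up to decoupled star graphs coming from the other vertices of $\G$, this is the auxiliary operator $\Op_\infty$ of \cite{Bor}. The space $\fZ$ consists of its bounded solutions at zero energy, $\ra_\psi$ being their values on the leads, and $\fE$ is its kernel. The form $\fq$ extends the matrix $\rQ$ of \cite{Bor} to the case $\fE\ne\{0\}$. Problem (\ref{res}) describes the non-zero eigenvalues and resonances of $\Op_\infty$.

Theorem~\ref{th1} strengthens \cite[Thm.~2.1]{Bor} already under Condition~(A). In that case it admits real $\l$, makes the error terms uniform, and gives
\begin{equation*}
\e_0(\l)=c\min\big\{\L^{-1/2},\ \L^{-1}\dist(\l,\sigma(\Op_0))\big\}.
\end{equation*}
Without Condition~(A) analyticity persists, but the disc of convergence may be smaller. By (\ref{lead}) and (\ref{rem}), the difference $(\Op_\e-\l)^{-1}-(\Op_0-\l)^{-1}\oplus0$ tends to zero in norm if and only if $\fE_2=\{0\}$. Since we never use the incidence structure, several small graphs glued at different vertices are covered as well.

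Holomorphy in $\dH^2$ implies holomorphy in the edgewise $C^1$-norm. The target spaces in \cite{Bor} also include a space of functions with bounded second derivatives. This needs bounded right hand sides, because the domain of $\Op_\e$ contains every $W_2^2$-function supported inside an edge. For $f,g\in L_2\cap L_\infty$ and potentials holomorphic also in $L_\infty$, holomorphy in $W_\infty^2$ follows from Theorem~\ref{th1} and the equations in (\ref{P}).

For the Laplacian with fixed vertex conditions, $\fq$ is the form of the Robin part of these conditions. In this case its restriction to $\fE$ appears in \cite{BCdV}, and counterparts of $\fE_1$, $\fE_2$, $\Theta$ and $\cJ$ govern the escaping eigenvalues in \cite{BBKR}. Such eigenvalues are poles of $\cR$, so they bound $\rho(\l)$ from above on the negative half-line. Thus the exponents $1$ and $3/2$ have their origin in \cite{BBK,BBKR}. Our theorems control all complex poles, and they do so for the general class.

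Let us state exactly what is sharp. Theorems~\ref{th3} and~\ref{th4} apply to each individual family. The two-sided estimate for all $\l$ in Theorem~\ref{th2} shows optimality within each type. It cannot hold for every family, since, for example, an eigenvalue may be independent of $\e$.

As in \cite{Cac,Bor}, we match an inner and an outer problem by a formula of Krein type. That a bound for $\e>0$ excludes a pole was used in \cite[Sect.~4.3]{Bor} for the matrix $\rU$; we apply this idea to the whole inner problem. The dependence on $\l$ is then obtained in weighted boundary coordinates adapted to $\Op_0$.

\section{Self-adjointness of limiting operators}\label{s:sa}

Integration by parts gives
\begin{equation}\label{G1}
(\hH_\Xi(\e)u,v)=\fh_\Xi(\e)[u,v]+(\cV_\e u,\cU v),\qquad \fh_\Xi(\e)[u,v]=\overline{\fh_\Xi(\bar\e)[v,u]}.
\end{equation}
We also have
\begin{equation}\label{ZZ}
(\rZ^+,\tilde\rZ^+)-(\rZ^-,\tilde\rZ^-)=2\iu\big((\rY,\tilde\rX)-(\rX,\tilde\rY)\big).
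\end{equation}
Therefore, for real $\e$ and $z,\tilde z\in\fD(\e)$,
\begin{equation}\label{G2}
(\hH_\g(\e)w,\tilde w)+(\b,\tilde\ra)=(w,\hH_\g(\e)\tilde w)+(\ra,\tilde\b).
\end{equation}
The vectors $\rX$, $\rY$ can be prescribed arbitrarily, for instance by taking cubic polynomials on the edges. Hence $\cC(\e)$ has a holomorphic right inverse, and each element of $\fD(0)$ is the initial point of a curve.

\begin{lemma}\label{lmq}
The form $\fq$ is Hermitian. If a curve obeys $\hH_\g(\e)w=\e g_1+O(\e^2)$ and $\b=\e\rb_1+O(\e^2)$, then $\psi:=z(0)\in\fZ$ and
\begin{equation}\label{key}
\fq(\psi,\vp)=(g_1,w_\vp)+(\rb_1,\ra_\vp)\qquad\text{for all}\quad\vp\in\fZ.
\end{equation}
\end{lemma}

\begin{proof}
Clearly $\psi\in\fZ$. Let a dot denote the derivative at $\e=0$. By (\ref{G1}), the right hand side of (\ref{key}) is the derivative at zero of $\fh_\g(\e)[w(\e),w_\vp]+(\rY(\e),\rX_\vp)$. Since $\vp\in\fZ$, formula (\ref{G1}) also gives $\fh_\g(0)[\dot w,w_\vp]=-(\dot\rX,\rY_\vp)$. So this derivative equals
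\begin{equation*}
\dot\fh_\g[w_\psi,w_\vp]+(\dot\rY,\rX_\vp)-(\dot\rX,\rY_\vp).
\end{equation*}
This coincides with (\ref{q}) by (\ref{ZZ}), because $\dot\rZ^+=\dot\rU\rZ^-_\psi+\rU(0)\dot\rZ^-$ and $\rZ^+_\vp=\rU(0)\rZ^-_\vp$. Now we write (\ref{G2}) for two curves starting in $\fZ$. The coefficients at $\e$ show that $\fq$ is Hermitian.
\end{proof}

\begin{lemma}\label{lmlim}
The operators $\rQ$, $\Op_0$, $\cK$ are well-defined and self-adjoint, and $\Op_0$ is bounded below. The operator $\cJ$ is well-defined and onto.
\end{lemma}

\begin{proof}
The form $\fq$ vanishes on $\fE\times\fZ_1$. Hence its restriction to $\fZ_1$ depends only on $\ra_\psi$, $\ra_\vp$ and defines a self-adjoint matrix $\rQ$. Consider the form
\begin{equation}\label{form}
\fh_\G(\e)[u,v]+(\rQ\,\cU u,\cU v)\qquad\text{on}\quad\{u\in\dH^1(\G):\ \rP_\bot\cU u=0\}.
\end{equation}
Since $\|u\|_{L_\infty}^2\leqslant\eta\|u'\|^2+C_\eta\|u\|^2$ for each $\eta>0$, at $\e=0$ this form is closed and bounded below, and its form norm is equivalent to that of $\dH^1(\G)$. By (\ref{G1}), the associated operator is $\Op_0$.

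The map $\hH_\g(0):\dH^2(\g)\to L_2(\g)$ is onto and has an $n$-dimensional kernel. Counting dimensions, we see that
\begin{equation}\label{Fr}
z\mapsto\big(\b,\ \hH_\g(0)w,\ \cC(0)z\big)\in\CC^N\oplus L_2(\g)\oplus\CC^{N+n}
\end{equation}
is a Fredholm operator of index zero. Its kernel is $\fZ$ and $\cC(0)$ is onto. Hence the map $z\mapsto(\b,\hH_\g(0)w)$ on $\fD(0)$ has a range of codimension $\dim\fZ$. By (\ref{G2}), this range is the orthogonal complement of $\fZ$ in $\CC^N\oplus L_2(\g)$.

Take a curve $z$ starting at $\psi\in\fE_2$. By (\ref{key}), the pair $(\rb_1,g_1)$ is orthogonal to $\fZ$, so it is the image of some $z_1\in\fD(0)$. If $z_1(\e)$ is a curve starting at $z_1$, then $z(\e)-\e z_1(\e)$ satisfies (\ref{K}). For two curves of the form (\ref{K}) starting at $\psi,\tilde\psi\in\fE_2$, we have $\ra,\tilde\ra=O(\e)$, and the coefficients at $\e^2$ in (\ref{G2}) give $(g_2,\tilde\psi)=(\psi,\tilde g_2)$. Thus $\cK$ does not depend on the choice of the curves and is self-adjoint.

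The right hand side of (\ref{J}) vanishes on $\fZ_1$, the common kernel of the functionals $\fq(\psi,\cdot)$, $\psi\in\fE$. It is therefore one of these functionals. The corresponding $\psi$ lies in $\fE_1$ and is unique modulo $\fE_2$, so $\cJ$ is well-defined. Conversely, let $\psi\in\fE_1$. The functional $\fq(\psi,\cdot)$ vanishes on $\fE$, so it has the form $\vp\mapsto(\rc,\ra_\vp)$. It also vanishes on $\fZ_1$, so $\rP\rc=0$. Hence $\cJ$ is onto.
\end{proof}

To a pair $\ra,\rb\in\CC^N$ we assign new coordinates $\rx$, $\ry$ by the mutually inverse formulae
\begin{equation}\label{xy}
\begin{aligned}
\rx&=\rP\ra+\rP_\bot\rb, &\qquad \ry&=\rP\rb-\rQ\ra-\rP_\bot\ra,\\
\ra&=\rP\rx-\rP_\bot\ry, &\qquad \rb&=\rP_\bot\rx+\rQ\rx+\rP\ry.
\end{aligned}
\end{equation}
For $\ra=\cU u$, $\rb=\cV_0u$, conditions (\ref{vc0}) read $\ry=0$. For any two pairs,
\begin{equation}\label{sym}
(\rb,\tilde\ra)-(\ra,\tilde\rb)=(\ry,\tilde\rx)-(\rx,\tilde\ry).
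\end{equation}
We shall measure these coordinates with the weight $\rW:=\rP+\L^{1/2}\rP_\bot$.

\section{Auxiliary problem on graph $\g$}

Given $\rx\in\CC^N$ and $g\in L_2(\g)$, we seek $\ry\in\CC^N$ and $w\in\dH^2(\g)$ such that
\begin{equation}\label{in}
(\hH_\g(\e)-\e^2\l)w=\e^2g,\qquad (\ra,\e\rb,w)\in\fD(\e),
\end{equation}
where $\ra$, $\rb$ are given by (\ref{xy}).

\subsection{Holomorphic dependence on $\e$}

We use the analytic Fredholm theorem: a holomorphic family of Fredholm operators on a disc, invertible at one point, has a meromorphic inverse \cite[Sect.~XI.8]{GGK}.

\begin{lemma}\label{lmin}
Let $\l=\pm\iu$. For small complex $\e\ne0$ problem (\ref{in}) has a unique solution. It has the form
\begin{equation}\label{insol}
w=\cG(\e,\l)\rx+\cA(\e,\l)g,\qquad \ry=-\e\big(\mm(\e,\l)\rx+\cG^\sharp(\e,\l)g\big),
\end{equation}
where all four operators are holomorphic at $\e=0$, and $\cG$, $\cA$ act into $\dH^2(\g)$. Moreover, $\cG^\sharp(0,\iu)=\cG(0,-\iu)^*$.
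\end{lemma}

\begin{proof}
First we prescribe $\rc:=\ry-\l\rx$ instead of $\rx$. The operator
\begin{equation*}
(\rx,\ry,w)\mapsto\big(\ry-\l\rx,\ (\hH_\g(\e)-\e^2\l)w,\ \cC(\e)(\ra,\e\rb,w)\big)
\end{equation*}
is holomorphic in $\e$ and, like (\ref{Fr}), is Fredholm of index zero. For $\e>0$, identities (\ref{G2}) and (\ref{sym}) show that each solution obeys
$\IM\l\,(|\rx|^2+\e\|w\|^2)=-\IM\big((\rc,\rx)+\e(g,w)\big)$. Hence
\begin{equation}\label{apr}
|\rx|^2+\e\|w\|^2\leqslant|\rc|^2+\e\|g\|^2.
\end{equation}
So the operator is invertible for small $\e>0$, and the solution operator $(\rc,g)\mapsto(\rx,\ry,w)$ is meromorphic at zero. If it had a pole, then for some $(\rc,g)$ the quantity $|\rx|+|\ry|+\|w\|$ would grow at least as $\e^{-1}$. By (\ref{apr}), this quantity is $O(\e^{-1/2})$. Therefore the solution operator is holomorphic.

Now $(\ra,\e\rb,w)$ is a curve, and Lemma~\ref{lmq} shows that its initial point $\psi\in\fZ$ satisfies
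\begin{equation}\label{at0}
\ra_\psi=\ra(0),\qquad \fq(\psi,\vp)=(\rb(0),\ra_\vp)\quad\text{for all}\quad\vp\in\fZ.
\end{equation}
Taking $\vp\in\fE$, we get $\psi\in\fZ_1$ and so $\rP_\bot\ra(0)=0$. Taking $\vp\in\fZ_1$, we get $\rP\rb(0)=\rQ\ra(0)$. Thus $\ry(0)=0$ and $\rx(0)=-\rc/\l$. For small $\e$ we can therefore express $\rc$ uniquely and holomorphically via $\rx$ and $g$. This gives (\ref{insol}).

Finally, let $\e>0$. We apply (\ref{G2}) and (\ref{sym}) to the solution with data $(0,g)$ at $\l=\iu$ and the solution with data $(\tilde\rx,0)$ at $\l=-\iu$. We obtain $\e(g,\tilde w)+(\ry,\tilde\rx)=0$, that is, $\cG^\sharp(\e,\iu)=\cG(\e,-\iu)^*$. It remains to let $\e\to+0$.
\end{proof}

Let $\Theta^+$ be the operator $\Theta^{-1}$ extended by zero to the orthogonal complement of $\fE\ominus\fE_1$ in $L_2(\g)$. For type~I we have $\Theta^+=0$.

\begin{lemma}\label{lmlead}
For $\l=\pm\iu$ we have $\cA(0,\l)=(\cK-\l)^{-1}\Pi$ and $\Pi_\bot\cG(0,\l)\rP_\bot=\cJ$. For types I and II we also have $\Pi_\bot\partial_\e\cA(0,\l)\Pi_\bot=\Theta^+$.
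\end{lemma}

\begin{proof}
Let $\rx=0$. Then $\ra=-\rP_\bot\ry$ and $\rb=\rP\ry$ are $O(\e)$, so (\ref{at0}) gives $\psi\in\fE_2$. The curve $(\ra,\e\rb,w)$ satisfies (\ref{K}) with $g_2=\l\psi+g$. Hence $(\cK-\l)\psi=\Pi g$.

Let $\rx=\rP_\bot\rx$ and $g=0$. Then $\ra(0)=0$ and $\rb(0)=\rx$. Comparing (\ref{at0}) with (\ref{J}), we get $\psi-\cJ\rx\in\fE_2$, which is the second identity.

Now let $\fE_1=\fE_2$, $\rx=0$ and $\Pi g=0$. Then $w(0)=0$, and $(\e^{-1}\ra,\rb,\e^{-1}w)$ is a curve. By Lemma~\ref{lmq}, its initial point $\chi\in\fZ$ obeys
\begin{equation*}
w_\chi=\partial_\e\cA(0,\l)g,\qquad \rP\ra_\chi=0,\qquad \fq(\chi,\vp)=(g,\vp)\quad\text{for}\quad\vp\in\fE.
\end{equation*}
Since $g\perp\fE_1$, the last identity also holds with $\Theta^+g$ in place of $\chi$. Hence $\chi-\Theta^+g\in\fZ_1$, and so $\ra_\chi=\rP\ra_\chi=0$. Thus $\chi-\Theta^+g\in\fE_1=\fE_2$, which is the third identity.
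\end{proof}

\subsection{Dependence on spectral parameter}

We mark by the subscript $0$ the operators in (\ref{insol}) taken at $\l=\iu$. Regard $\cA_0(\e)$ as an operator in $L_2(\g)$. Let $\Pi(\e)$ be its Riesz projector for a fixed contour that separates the non-zero eigenvalues of $\cA_0(0)=(\cK-\iu)^{-1}\Pi$ from zero. Then $\Pi(0)=\Pi$. The operator $\cY:=\Pi(\e)\Pi+(1-\Pi(\e))\Pi_\bot$ is holomorphic, equals $1+O(\e)$, and obeys $\Pi(\e)\cY=\cY\Pi$. In the decomposition $L_2(\g)=\fE_2\oplus\fE_2^\bot$ we therefore have
\begin{equation}\label{blk}
\cY^{-1}\cA_0\cY=(\cK(\e)-\iu)^{-1}\oplus\e\cT(\e),\qquad
\cY^{-1}\cG_0=\begin{pmatrix}\cG_1\\ \cG_2\end{pmatrix},\qquad \cG_0^\sharp\cY=\begin{pmatrix}\cG_1^\sharp&\cG_2^\sharp\end{pmatrix},
\end{equation}
with holomorphic entries. Differentiating the first identity, we find $\cT(0)=\Pi_\bot\partial_\e\cA_0(0)\Pi_\bot$. By Lemmata~\ref{lmin} and~\ref{lmlead},
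\begin{equation}\label{blk0}
\cK(0)=\cK,\qquad \cG_2(0)\rP_\bot=\cJ,\qquad \rP_\bot\cG_2^\sharp(0)=\cJ^*,\qquad \cT(0)=\Theta^+\ \text{ for types I, II}.
\end{equation}
We let $\omega:=\L^{1/2}$ for type~III and $\omega:=1$ for types I and II.

\begin{lemma}\label{lmin2}
There is $c>0$ such that the following holds for each $L>0$. Suppose that $\l\notin\sigma(\cK)$, $|\e|\leqslant c\,\d_\g$, $|\e|\leqslant\L^{-1/2}$, and that the operator
\begin{equation*}
\cF_2:=\big(1-\e(\l-\iu)\cT(\e)\big)^{-1}
\end{equation*}
exists and has norm at most $L$. If $\e\ne0$, then problem (\ref{in}) has a unique solution, and it has the form (\ref{insol}). The four operators are holomorphic in $(\e,\l)$ near each point obeying these conditions, including $\e=0$. With $C$ depending on $L$,
\begin{equation}\label{inest}
\|\cA\|\leqslant\frac{C}{\L\d_\g},\qquad \|\cG\rW\|+\|\rW\cG^\sharp\|\leqslant\frac{C\omega}{\d_\g},\qquad \|\rW\mm\rW\|\leqslant\frac{C\L\omega^2}{\d_\g}.
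\end{equation}
\end{lemma}

\begin{proof}
Problem (\ref{in}) is the same problem at the point $\iu$ with $g$ replaced by $g+(\l-\iu)w$. So it is uniquely solvable once $\cF:=(1-(\l-\iu)\cA_0)^{-1}$ exists, and then
\begin{equation*}
\cA=\cA_0\cF,\qquad \cG=\cF\cG_0=\cG_0+(\l-\iu)\cA\cG_0,\qquad \cG^\sharp=\cG_0^\sharp\cF,\qquad \mm=\mm_0+(\l-\iu)\cG_0^\sharp\cF\cG_0.
\end{equation*}
The operator $\cK$ is self-adjoint and $\cK(\e)=\cK+O(\e)$. For small $c$ this gives
\begin{equation*}
\|(\cK(\e)-\l)^{-1}\|\leqslant\frac{2}{\dist(\l,\sigma(\cK))}\leqslant\frac{C}{\L\d_\g}.
\end{equation*}
A bound of the same order holds for $\cF_1:=(\cK(\e)-\iu)(\cK(\e)-\l)^{-1}$. By (\ref{blk}), the operator $\cF=\cY(\cF_1\oplus\cF_2)\cY^{-1}$ exists and is holomorphic, and
\begin{equation}\label{Am}
\cA=\cY\big((\cK(\e)-\l)^{-1}\oplus\e\cT\cF_2\big)\cY^{-1},\qquad
\mm=\mm_0+(\l-\iu)\big(\cG_1^\sharp\cF_1\cG_1+\cG_2^\sharp\cF_2\cG_2\big).
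\end{equation}
Both $\e\cT\cF_2$ and $(\l-\iu)\e\cT\cF_2=\cF_2-1$ are uniformly bounded, so $\|\e\cT\cF_2\|\leqslant C\L^{-1}$. By (\ref{blk0}),
\begin{equation*}
\|\cG_1\rW\|+\|\rW\cG_1^\sharp\|\leqslant C\L^{1/2},\qquad
\|\cG_2\rW\|+\|\rW\cG_2^\sharp\|\leqslant C\big(1+\L^{1/2}(\|\cJ\|+|\e|)\big)\leqslant C\omega.
\end{equation*}
Substituting these bounds into the above formulae, we obtain (\ref{inest}).
\end{proof}

\section{Analyticity of resolvent}

\subsection{Problem on graph $\G$}

Given $f\in L_2(\G)$ and $\ry\in\CC^N$, we seek $u\in\dH^2(\G)$ and $\rx\in\CC^N$ such that
\begin{equation}\label{out}
(\hH_\G(\e)-\l)u=f,\qquad \cU u=\ra,\qquad \cV_\e u=\rb,
\end{equation}
with $\ra$, $\rb$ given by (\ref{xy}). In this subsection $\rP$ may be any orthogonal projector and $\rQ=\rP\rQ\rP$ any self-adjoint matrix, with $\Op_0$, $d_\G$, $\d_\G$, $\rW$, $\rS_\bot$ defined accordingly. We assume that
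\begin{equation}\label{outc}
\l\notin\sigma(\Op_0),\qquad |\e|\leqslant c\,d_\G\L^{-1},\qquad |\e|\leqslant L\L^{-1/2}.
\end{equation}
Here $L$ is arbitrary, $c$ is small and independent of $L$, and the constants $C$ may depend on $L$. We let
\begin{equation*}
\kappa:=\max\{1,\L^{-1/2}d_\G\}=\L^{-1/2}d_\G/\d_\G.
\end{equation*}
We have $d_\G\leqslant C\L$, so $\e$ is small and $\kappa^2\leqslant C\L$. Comparing $\l$ with the nearest point of $\sigma(\Op_0)$ and using that $\Op_0$ is bounded below, we also get
\begin{equation}\label{Ll}
|\l-\L|\leqslant C+2d_\G\leqslant C\kappa\L^{1/2}.
\end{equation}

\begin{lemma}\label{lmtr}
Let $u\in\dH^2(\G)$ and $f=(\hH_\G(\e)-\l)u$. Then
\begin{align}
\|u'\|^2&\leqslant C\big(\L\|u\|^2+\L^{-1}\|f\|^2\big),\label{du}\\
|\cU u|^2+\L^{-1}|\cV_\e u|^2&\leqslant C\big(\kappa\|u\|^2+(\kappa\L)^{-1}\|f\|^2\big).\label{tr}
\end{align}
\end{lemma}

\begin{proof}
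The equation gives $\|u''\|\leqslant C(\|u'\|+\L\|u\|+\|f\|)$. Together with $\|u'\|^2\leqslant C\|u\|(\|u\|+\|u''\|)$, this implies (\ref{du}).

Fix an end of an edge. We may assume that it is the initial point $x=0$, since reversing the edge only changes the sign of $q_\G$. Let $p_0:=p_\G(\cdot,0)$ and $v:=p_\G u'-\iu q_\G u$. Then
\begin{equation}\label{sys}
u'=p_0^{-1}v+h_1,\quad |h_1|\leqslant C(|\e||v|+|u|),\qquad v'=-\l u+\iu q_\G u'+V_\G u-f.
\end{equation}
By (\ref{Ll}), we have $v'=-\L u+h_2$ with $|h_2|\leqslant C|v|+(C\kappa\L^{1/2}+|V_\G|)|u|+|f|$. Let $E:=|v|^2+\L p_0|u|^2$. The leading terms in $E'$ cancel, and since $|\e|\L^{1/2}\leqslant L$, we get
\begin{equation*}
|E'|=\big|2\RE(h_2\overline{v})+2\L p_0\RE(h_1\overline{u})+\L p_0'|u|^2\big|\leqslant C(\kappa+|V_\G|)E+\kappa^{-1}|f|^2.
\end{equation*}
Fix $\ell>0$ smaller than all edge lengths. The Gronwall inequality gives $E(0)\leqslant C(E(x)+\kappa^{-1}\|f\|^2)$ for $0\leqslant x\leqslant\ell/\kappa$. We average over these $x$ and use (\ref{du}):
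\begin{equation*}
E(0)\leqslant C\big(\kappa\L\|u\|^2+(\kappa\L^{-1}+\kappa^{-1})\|f\|^2\big).
\end{equation*}
Since $\kappa^2\leqslant C\L$, this proves (\ref{tr}).
\end{proof}

\begin{lemma}\label{lmout}
Under conditions (\ref{outc}), problem (\ref{out}) has a unique solution
\begin{equation}\label{outsol}
u=\cB f-\cD\ry,\qquad \rx=\cD^\sharp f-\rM\ry.
\end{equation}
The four operators are holomorphic in $(\e,\l)$, with $\cB$ and $\cD$ acting into $\dH^2(\G)$. We have $\cB(0,\l)=(\Op_0-\l)^{-1}$ and
\begin{equation}\label{outest}
\|\cB\|\leqslant\frac{C}{d_\G},\qquad \|\cD\rW^{-1}\|^2+\|\rW^{-1}\cD^\sharp\|^2\leqslant\frac{C}{\L^{1/2}\d_\G d_\G},\qquad \|\rW^{-1}\rM\rW^{-1}\|\leqslant\frac{C}{\L^{1/2}\d_\G}.
\end{equation}
\end{lemma}

\begin{proof}
For $\ry=0$, problem (\ref{out}) is equivalent to the weak problem for the form (\ref{form}). Choose $c_0\geqslant0$ with $\Op_0+c_0\geqslant0$ and let $\cL:=(\Op_0+c_0+\L)^{1/2}$. The forms (\ref{form}) at $\e$ and at $0$ differ by at most $C|\e|\|\cL u\|\|\cL v\|$. So the weak problem reads
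\begin{equation*}
\big((\Op_0-\l)\cL^{-2}+O(|\e|)\big)\cL u=\cL^{-1}f.
\end{equation*}
By the spectral theorem, $\|\cL^2(\Op_0-\l)^{-1}\|\leqslant C\L/d_\G$ and $\|\cL^{-1}\|\leqslant\L^{-1/2}$. For small $c$ the Neumann series gives unique solvability and $\|\cB\|\leqslant C/d_\G$. The case $\ry\ne0$ reduces to this one by subtracting a function with suitable boundary values. The solution operator is holomorphic as the inverse of a holomorphic family of bounded operators.

We have $|\rW^{-1}\rx|^2\leqslant|\cU u|^2+\L^{-1}|\cV_\e u|^2$. Applying (\ref{tr}) to $u=\cB f$ and using $\kappa^2\L\geqslant d_\G^2$, we get $\|\rW^{-1}\cD^\sharp\|^2\leqslant C\kappa d_\G^{-2}$. Next we apply (\ref{G1}) and (\ref{sym}) to the solution with data $(f,0)$ at $(\bar\e,\bar\l)$ and the solution with data $(0,\ry)$ at $(\e,\l)$. This gives $\cD(\e,\l)=\cD^\sharp(\bar\e,\bar\l)^*$, and hence $\|\cD\rW^{-1}\|^2\leqslant C\kappa d_\G^{-2}$. Finally, (\ref{tr}) for $u=-\cD\ry$ yields
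\begin{equation*}
|\rW^{-1}\rM\ry|\leqslant C\kappa^{1/2}\|\cD\ry\|\leqslant C\kappa d_\G^{-1}|\rW\ry|.
\end{equation*}
It remains to note that $\kappa/d_\G=\L^{-1/2}\d_\G^{-1}$.
\end{proof}

Let $\l=-k^2$ and $\RE k\to+\infty$. For real $s$ we have $|s^2+k^2|=|k-\iu s||k+\iu s|\geqslant|k|\RE k$. Therefore
\begin{equation}\label{dk}
d_\G\geqslant|k|\RE k-c_0.
\end{equation}
In particular, for large $\RE k$ we have $\d_\G=1$, and the last condition in (\ref{outc}) implies the others.

\begin{lemma}\label{lmM}
As $\RE k\to+\infty$, we have $\rP_\bot\rM\rP_\bot=-k(\rS_\bot+o(1))$ on $\rP_\bot\CC^N$, uniformly in $|\e|\leqslant L\L^{-1/2}$.
\end{lemma}

\begin{proof}
Let $f=0$, $\ry=\rP_\bot\ry$ and $|\ry|=1$. By (\ref{outest}) and (\ref{dk}), we have $\|u\|^2\leqslant C/\RE k$ and $|\rP\rx|\leqslant C$. Hence $\ra=\rP\rx-\ry$ and $\rP\rb=\rQ\ra$ are bounded. In the notation of (\ref{sys}), let $\phi:=v+kp_0^{1/2}u$. By (\ref{sys}) and (\ref{du}),
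\begin{equation*}
\phi'=kp_0^{-1/2}\phi+h_3,\qquad \|\phi\|+\|h_3\|\leqslant C|k|\|u\|.
\end{equation*}
We integrate the derivative of $(1-x/\ell)\phi(x)\exp\big(-k\int_0^xp_0^{-1/2}\big)$ over $(0,\ell)$ and obtain $|\phi(0)|\leqslant C|k|\|u\|=o(|k|)$. This holds at every end, so $\rb+k\rS\ra=o(|k|)$. Applying $\rP_\bot\rS^{-1}$, we get $\rP_\bot\rS^{-1}\rP_\bot\rb=k\ry+o(|k|)$. Since $\rP_\bot\rb=-\rP_\bot\rM\ry$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}

We return to the matrices $\rP$, $\rQ$ of Subsection~\ref{ss:not}. Suppose that Lemmata~\ref{lmin2} and~\ref{lmout} apply and $\e\ne0$. A pair $(u,w)$ solves (\ref{P}) exactly when it solves (\ref{in}) and (\ref{out}) with the same $\rx$, $\ry$. By (\ref{insol}) and (\ref{outsol}), the solutions of (\ref{P}) are in one-to-one correspondence with those of
\begin{equation}\label{match}
(1-\e\rM\mm)\rx=\cD^\sharp f+\e\rM\cG^\sharp g.
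\end{equation}
If $\rE:=(1-\e\rM\mm)^{-1}$ exists, then (\ref{P}) is uniquely solvable and
\begin{equation}\label{krein}
\begin{aligned}
\cR_{\G\G}&=\cB+\e\cD\mm\rE\cD^\sharp, &\qquad \cR_{\G\g}&=\e\cD(1+\e\mm\rE\rM)\cG^\sharp,\\
\cR_{\g\G}&=\cG\rE\cD^\sharp, &\qquad \cR_{\g\g}&=\cA+\e\cG\rE\rM\cG^\sharp.
\end{aligned}
\end{equation}

Now let $|\e|<c\,r(\l)$ with a small $c$. Since $r\leqslant\d_\G\d_\g\L^{-1/2}$, conditions (\ref{outc}) and the bounds on $|\e|$ in Lemma~\ref{lmin2} hold. For types II and III we have $|\e|\L\leqslant c$. For type~I we have $\cT(0)=0$ and $|\e|^2\L\leqslant c^2$. In all cases $\|\e(\l-\iu)\cT(\e)\|\leqslant1/2$, so both lemmata apply with $L=2$. By (\ref{inest}) and (\ref{outest}),
\begin{equation}\label{small}
\|\e\rW^{-1}\rM\mm\rW\|\leqslant|\e|\,\|\rW^{-1}\rM\rW^{-1}\|\,\|\rW\mm\rW\|\leqslant C|\e|\frac{\L^{1/2}\omega^2}{\d_\G\d_\g}\leqslant\frac{C|\e|}{r(\l)}\leqslant\frac12.
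\end{equation}
Thus $\rE$ exists, $\|\rW^{-1}\rE\rW\|\leqslant2$, and (\ref{krein}) is the required holomorphic extension.

We insert $\rW\rW^{-1}$ between the factors in (\ref{krein}) and use the same bounds:
\begin{gather*}
\|\cR_{\G\G}-\cB\|\leqslant\frac{C|\e|\L^{1/2}\omega^2}{\d_\G\d_\g d_\G}\leqslant\frac{C}{d_\G},\qquad
\|\cR_{\g\g}-\cA\|\leqslant\frac{C|\e|\omega^2}{\L^{1/2}\d_\G\d_\g^2}\leqslant\frac{C}{\L\d_\g},
\\
\|\cR_{\g\G}\|^2+\|\e^{-1}\cR_{\G\g}\|^2\leqslant\frac{C\omega^2}{\L^{1/2}\d_\G d_\G\d_\g^2}\leqslant\frac{C}{r(\l)\,d_\G\,\L\d_\g}.
\end{gather*}
This proves (\ref{est}). The first three identities in (\ref{lead}) follow from (\ref{krein}) and (\ref{Am}). The fourth follows from Lemma~\ref{lmq} applied to the curve $(\cU u,\e\cV_\e u,w)$.

Let $d:=\dist(\l,\Sigma)$. Since $d\leqslant C\L$, both $d_\G$ and $\L\d_\g$ are at least $d/C$. So in the disc $|\e|<c\,r$ the diagonal blocks are bounded by $C/d$, while $\cR_{\g\G}$ and $\cR_{\G\g}$ are bounded by $Cr^{-1/2}/d$ and $Cr^{1/2}/d$. By the Cauchy estimates, for $\e\leqslant c\,r/2$ the Taylor remainder of each block is at most its bound times $2(\e/(c\,r))^{l+1}$. Since $\|\cS_\e(u,w)\|^2=\|u\|^2+\e\|w\|^2$, the passage to $L_2(\G_\e)$ multiplies the norms of these two off-diagonal blocks by $\e^{1/2}$ and $\e^{-1/2}$, respectively. This gives (\ref{rem}) and completes the proof of Theorem~\ref{th1}.

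\begin{remark}\label{rm}
Let $\vp\in\fE_2$ and let $\tilde z$ be a curve of the form (\ref{K}) starting at $\vp$. The coefficients at $\e^2$ in (\ref{G2}) show that $\psi$ in (\ref{lead}) also obeys
\begin{equation*}
\l(w_\psi,\vp)+\big(\cV_0u_0,\partial_\e\tilde\ra(0)\big)=(w_\psi,\tilde g_2)+\tfrac12\big(\ra_\psi,\partial_\e^2\tilde\b(0)\big).
\end{equation*}
Since $\cK-\l$ is invertible, these identities fix the remaining component of $\psi$.
\end{remark}

\section{Radius of convergence}

Upper bounds for $\rho$ will follow from the next lemma.

\begin{lemma}\label{lmpole}
Let $\l\notin\Sigma$ and $0<|\e_1|<\e_0$. If problem (\ref{P}) with $\e=\e_1$ and $f=g=0$ has a non-trivial solution, then $\rho(\l)\leqslant|\e_1|$.
\end{lemma}

\begin{proof}
The map $(u,w)\mapsto\cC(\e)(\cU u,\e\cV_\e u,w)$ has a holomorphic right inverse for $0<|\e|<\e_0$. So the given solution extends to a holomorphic family $(u(\e),w(\e))$ on this punctured disc that obeys the vertex conditions. Define $f(\e)$, $g(\e)$ by (\ref{P}). For small $\e$ we have $(u,w)=\cR(\e,\l)(f,g)$. If $\rho(\l)>|\e_1|$, this identity continues to $\e_1$, where its right hand side vanishes. This is a contradiction.
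\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

Let $\G$ be the edge $(0,\pi)$ with the expression $-d^2/dx^2$. To each of its ends we attach two edges of length $\e$, with the expressions $-d^2/dx^2$ and $-d^2/dx^2+1$ and with the Neumann condition at the free ends. We denote the functions on the three edges meeting at a vertex by $u$, $u_1$, $u_2$. Let $\varsigma\in\{0,1\}$. With all derivatives directed into the edges, we impose
\begin{equation}\label{ex}
u=4\e u'+\varsigma u_1'-\e u_2,\qquad u_1=\varsigma u',\qquad u_2'=\e u'.
\end{equation}
These conditions are independent and make $u'\overline{u}+u_1'\overline{u_1}+u_2'\overline{u_2}$ real, so they are self-adjoint. In the rescaled variables they read
\begin{align*}
&\ra=4\b-\e w_2, && w_1=0, && w_2'=\e\b &&\text{for}\quad\varsigma=0,\\
&\b=\e w_1, && w_1'=\e(\ra-4\b+\e w_2), && w_2'=\e\b &&\text{for}\quad\varsigma=1.
\end{align*}

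We list the contribution of one vertex to $\fZ$. In both cases the curve $\ra=-\e$, $\b=0$, $w_1\equiv0$, $w_2\equiv1$ shows that the constant on the second edge belongs to $\fE_2$ and that $\cK=1$ on it. For $\varsigma=0$ this constant spans $\fZ$, and the family is of type~I. For $\varsigma=1$ the space $\fZ$ consists of an arbitrary $\ra$ and arbitrary constants $w_1$, $w_2$, and $\fq(\psi,\psi)=2\RE(w_1\overline{\ra})$. This family is of type~III.

To get type~II, we take $\varsigma=0$ and add one more edge of length $\e$, with the expression $-d^2/dx^2+\e^{-1}$ and the Neumann condition at both ends. The unit constant on this edge lies in $\fE$, and $\fq$ equals $1$ on it. In all three cases $\rP=0$, so $\sigma(\Op_0)=\{1,4,9,\ldots\}$ and $\sigma(\cK)=\{1\}$.

Let $T(\zeta):=\zeta^{-1/2}\tan\zeta^{1/2}$ and $|\e|^2\L\leqslant1$. We solve the homogeneous equations on the small edges, and (\ref{ex}) reduces to $u=\e\mu u'$, where
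\begin{equation*}
\mu(\e,\l):=4+\varsigma\l T(\e^2\l)-\frac{1}{(\l-1)T(\e^2(\l-1))},\qquad
|\mu(\e,\l)-\mu(0,\l)|\leqslant C|\e|^2(1+\varsigma\L^2).
\end{equation*}
Let $s^2=\l$, $\RE s\geqslant0$. For the solutions on $(0,\pi)$ that are even and odd about the midpoint, the ratio $u'/u$ at both ends equals $s\tan(\pi s/2)$ and $-s\cot(\pi s/2)$, respectively. Let $M$ be the one of these two numbers with the larger modulus. Each root $\e$ of
\begin{equation}\label{sec}
\e\mu(\e,\l)M=1
\end{equation}
gives a non-trivial solution of the homogeneous problem (\ref{P}). For $j\geqslant1$ we have $|\l-j^2|\geqslant\L^{1/2}|s-j|$, so $\d_\G\geqslant\min\{1,\dist(s,\mathbb{Z})\}$. Therefore, for $|\l|\geqslant1/2$,
\begin{equation*}
|M|\geqslant|\l|^{1/2},\qquad |M|\geqslant c\L^{1/2}/\d_\G.
\end{equation*}

Let $r_0:=\d_\G\d_\g\L^{-1/2-\varsigma}$. We claim that $\min\{1,\rho\}\leqslant Cr_0$. It suffices to check this along sequences with $r_0\to0$, and we may assume that $\l$ tends to infinity or to a point of $\Sigma$. Then $|\mu(0,\l)|\geqslant c\L^\varsigma/\d_\g$, and the number $\e_1:=(\mu(0,\l)M)^{-1}$ obeys $|\e_1|\leqslant Cr_0$.

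In the disc $|\e|\leqslant2|\e_1|$ we have $|\e|^2\L\leqslant1/4+o(1)$ if $\varsigma=0$ and $\l\to\infty$, and $|\e|^2\L\to0$ in the other cases. Consequently, $\mu(\e,\l)/\mu(0,\l)\to1$ uniformly in this disc. By the Rouch\'e theorem, the disc contains a root of (\ref{sec}), and Lemma~\ref{lmpole} proves the claim.

For types I and III we have $r=r_0$. For type~II the constant on the additional edge solves the homogeneous problem at $\e=1/\l$, so also $\rho(\l)\leqslant1/|\l|$ for large $\l$. Together with Theorem~\ref{th1}, this proves Theorem~\ref{th2}.

\subsection{Proof of Theorem~\ref{th3}}

Let $\l=-k^2$ and $\RE k\to+\infty$. Then eventually $\d_\G=\d_\g=1$.

\emph{Type III.} Let $\e=\tau k^{-3}$ with $\tau$ in a fixed disc. Then $|\e|\L\to0$ and $\cF_2\to1$, and Lemmata~\ref{lmin2},~\ref{lmout} apply. Since $\L^{-1/2}\rW\to\rP_\bot$, formulae (\ref{Am}) and (\ref{blk0}) give $\rW\mm\rW=\l\L(\cJ^*\cJ+o(1))$. The matrix $\e\l\L\rW^{-1}\rM\rW^{-1}$ is bounded by (\ref{outest}), and $\cJ\rW^{-1}=\L^{-1/2}\cJ$. Using Lemma~\ref{lmM}, we obtain uniformly in $\tau$
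\begin{equation*}
\det(1-\e\rM\mm)=\det(1-\e\l\cJ\rM\cJ^*)+o(1)=\det(1-\tau\cJ\rS_\bot\cJ^*)+o(1).
\end{equation*}
By the Hurwitz theorem, the smallest modulus of a zero $\tau$ of the left hand side tends to $\|\cJ\rS_\bot\cJ^*\|^{-1}$. In the zero-free disc, formulae (\ref{krein}) continue $\cR$ holomorphically. At a zero, (\ref{match}) gives a non-trivial solution of the homogeneous problem, and Lemma~\ref{lmpole} applies.

\emph{Type II.} Let $\e=\tau/\l$ with $\tau$ in a compact set disjoint from $\sigma(\Theta)$. By (\ref{blk0}), we have $\cF_2\to(1-\tau\Theta^+)^{-1}$ uniformly. Lemmata~\ref{lmin2},~\ref{lmout} apply with $\omega=1$, and the left hand side of (\ref{small}) is $O(\L^{-1/2})$. So (\ref{P}) is uniquely solvable and (\ref{krein}) is holomorphic for these $\tau$. This gives $\liminf|\l|\rho(\l)\geqslant\|\Theta^{-1}\|^{-1}$.

Moreover, $\cR_{\g\g}-\cA=O(\L^{-3/2})$, and by (\ref{Am}),
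\begin{equation}\label{lim2}
\l\cR_{\g\g}\to-\Pi+\tau\Theta^+(1-\tau\Theta^+)^{-1}
\end{equation}
uniformly. Let $\theta$ be an eigenvalue of $\Theta$ of the smallest modulus, and take a small circle $|\tau-\theta|=\eta$. Suppose that $|\l|\rho(\l)>|\theta|+\eta$ along a sequence. By analytic continuation, the sum of the Taylor series solves (\ref{P}) on the circle, so it coincides there with (\ref{krein}). Its integral over the circle vanishes, while the integral of the limit in (\ref{lim2}) does not. This contradiction gives $\limsup|\l|\rho(\l)\leqslant|\theta|=\|\Theta^{-1}\|^{-1}$.

\emph{Type I.} Let $\e=\tau/k$ with $\tau$ in a fixed disc. We apply Lemmata~\ref{lmout} and~\ref{lmM} with $\rP=\rQ=0$, that is, to the Dirichlet problem on $\G$. They show that $u$ is determined holomorphically by $f$ and $\ra=\cU u$, and that $\e\cV_\e u=-\tau(\rS+o(1))\ra$ for $f=0$. The solution of $(\hH_\g(\e)+\tau^2)w=\e^2g$ is determined holomorphically by $g$ and its $n$ Cauchy data at the initial points of the edges.

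Thus (\ref{P}) reduces to a square linear system for $\ra$ and these Cauchy data. Its determinant $\Delta_\l(\tau)$ is holomorphic and converges uniformly to the determinant $\Delta(\tau)$ of the same system for problem (\ref{res}). The function $\Delta$ is entire. It is non-zero at $\tau=e^{\iu\pi/4}$, because by (\ref{G2}) the number $\tau^2\|w\|^2+\tau(\rS\ra,\ra)$ is real for each solution of (\ref{res}). In particular, $\tau_*>0$.

If $\tau_*<+\infty$, the Hurwitz theorem and Lemma~\ref{lmpole} give $\limsup|k|\rho(\l)\leqslant\tau_*$. Conversely, by Theorem~\ref{th1} the operator $\cR$ is holomorphic for $|\tau|<c/2$. For each $\tau_1<\tau_*$ and large $\RE k$, the determinant $\Delta_\l$ has no zeros with $c/4\leqslant|\tau|\leqslant\tau_1$. There the solution of (\ref{P}) is unique and holomorphic, so it continues $\cR$. Hence $\liminf|k|\rho(\l)\geqslant\tau_*$.

It remains to estimate $\cR^{(2)}_{\g\g}$ for an arbitrary $\l\notin\Sigma$. Let $w_j:=\cR^{(j)}_{\g\g}(\l)g$. The second equation in (\ref{P}) gives $\hH_\g(0)w_0=0$. If $w_0=0$, it gives $\hH_\g(0)w_1=0$, and if also $w_1=0$, it gives $\hH_\g(0)w_2=g$. Fix a $(2n+1)$-dimensional space of smooth functions supported inside an edge of $\g$. The kernel of $\hH_\g(0)$ has dimension $n$, so this space contains $g$ with $\|g\|=1$ and $w_0=w_1=0$. Then $1=(w_2,\hH_\g(0)g)\leqslant C\|w_2\|$ with $C$ independent of $\l$. This proves Theorem~\ref{th3}.

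\subsection{Proof of Theorem~\ref{th4}}

We use Rellich's theorem \cite[Ch.~II, \S6; Ch.~VII, \S3]{Kato}. Let a holomorphic family of bounded operators be self-adjoint for real values of the parameter. Then an isolated eigenvalue of finite multiplicity splits into holomorphic eigenvalues with holomorphic, mutually annihilating eigenprojectors of rank one.

Fix a real $\l_*\notin\Sigma$ and let
\begin{equation*}
\hat\cR(t,\l):=\diag\{1,t\}\,\cR(t^2,\l)\,\diag\{1,t^{-1}\},\qquad \hat\cR(t):=\hat\cR(t,\l_*).
\end{equation*}
By Theorem~\ref{th1}, the family $\hat\cR(t)$ is holomorphic at zero and $\hat\cR(0)=(\Op_0-\l_*)^{-1}\oplus(\cK-\l_*)^{-1}\Pi$. For $t>0$ it is unitarily equivalent to $(\Op_{t^2}-\l_*)^{-1}$. Hence it is self-adjoint for all small real $t$.

The multiplicity $l$ is finite, since $\Op_0$ is an ordinary differential operator on finitely many edges. Rellich's theorem gives holomorphic eigenvalues $(\l_j(t)-\l_*)^{-1}$ of $\hat\cR(t)$ with projectors $\cP_j(t)$. This proves the first statement.

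By the resolvent identity,
\begin{equation*}
\hat\cR(t,\l)=\hat\cR(t)\big(1-(\l-\l_*)\hat\cR(t)\big)^{-1}=\sum_{j=1}^l\frac{\cP_j(t)}{\l_j(t)-\l}+\hat\cR_1(t,\l),
\end{equation*}
where $\hat\cR_1$ is holomorphic in a fixed neighbourhood of $(0,\l_0)$. The poles of different terms cannot cancel, as we see by multiplying by $\cP_j(t)$. If all $\l_j$ are constant, there are no poles for $\l\ne\l_0$, and $\rho(\l)\geqslant c$. Otherwise, for $\l$ near $\l_0$, the number $\rho(\l)^{1/2}$ is the smallest modulus of a root of the equations $\l_j(t)=\l$. This modulus equals $(|\l-\l_0|/c_*)^{1/\nu}(1+o(1))$.

Finally, suppose that $\l_0$ belongs to only one of the sets $\sigma(\Op_0)$, $\sigma(\cK)$. Let $\cP(t):=\sum_j\cP_j(t)$, and let $e_1,\ldots,e_l$ be an orthonormal basis in the range of $\cP(0)$. Conjugation by $\diag\{1,-1\}$ turns $\hat\cR(t)$, $\cP(t)$ into $\hat\cR(-t)$, $\cP(-t)$, and $\diag\{1,-1\}$ multiplies all $e_j$ by the same sign. Hence the matrices
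\begin{equation*}
\mathrm{F}(t):=\big((\hat\cR(t)\cP(t)e_j,e_i)\big)_{i,j},\qquad \mathrm{G}(t):=\big((\cP(t)e_j,e_i)\big)_{i,j}
\end{equation*}
are even in $t$. Their Taylor coefficients are self-adjoint, and $\mathrm{G}(0)=1$. So $\mathrm{G}^{-1/2}\mathrm{F}\mathrm{G}^{-1/2}$ is a holomorphic function of $\e=t^2$, self-adjoint for real $\e$. For real $t$ the matrix $\mathrm{G}$ is the Gram matrix of the basis $\cP(t)e_j$, so the eigenvalues of $\mathrm{G}^{-1/2}\mathrm{F}\mathrm{G}^{-1/2}$ are $(\l_j(t)-\l_*)^{-1}$. By Rellich's theorem they are holomorphic in $\e$. This proves Theorem~\ref{th4}.

\end{document}
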